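# The optimal uniform gap for stable commutator length in 2-orbifolds is 1/24

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Heuer proved that stable commutator length in compact hyperbolic 2-orbifolds, relative to the boundary, has a uniform spectral gap. Their constant is 1/36, except for spheres with three cone points, where it is unspecified. We show that the optimal uniform constant is 1/24, that it holds for all integral chains, and we determine the orbifolds in which an element attains it. For orbifolds with boundary, and for orientable orbifolds other than spheres with three cone points, the optimal gap for elements is 1/12.

## 1. Introduction

As in [CH], an *orbifold* is a compact connected 2-orbifold $B$ of negative Euler characteristic whose only singularities are cone points. It may be non-orientable and may have boundary.

A *chain* is a finite linear combination of elements of $\pi_1B$. Two chains are *equivalent* if they differ by a combination of chains $g^n-ng$ and $hgh^{-1}-g$. Stable commutator length is constant on equivalence classes [C2, §2.6]. Its relative version is
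$$\mathrm{scl}_{(B,\partial B)}(c)=\inf_p\ \mathrm{scl}(c+p),$$
where $p$ ranges over real chains of peripheral elements. Homologically nontrivial chains have infinite scl.

### Previous results

Spectral gaps were proved by Calegari for hyperbolic manifolds [C1] and by Calegari and Fujiwara for hyperbolic groups [CF], with constants depending on the group. Clay, Forester and Louwsma [CFL] obtained explicit gaps from actions on trees, including the sharp gap $1/12$ for hyperbolic elements of free products; see also [St].

The best known uniform results for orbifolds are those of Chen and Heuer [CH, Theorems A and B]. They show that there is $C>0$ such that $\mathrm{scl}_{(B,\partial B)}(g)\notin(0,C)$ for every orbifold $B$ and every element $g$. They obtain $C=1/24$ if $\partial B\ne\emptyset$, and $C=1/36$ if $B$ is not a sphere $S^2(p,q,r)$ with three cone points. They give no value for $S^2(p,q,r)$.

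### New results

**Theorem A.** *Let $B$ be an orbifold and $c$ an integral chain in $\pi_1B$. Either $c$ is equivalent to a (possibly zero) peripheral chain, so that $\mathrm{scl}_{(B,\partial B)}(c)=0$, or*
$$\mathrm{scl}_{(B,\partial B)}(c)\ge \frac1{24}.$$
*In particular, this bound holds for every non-peripheral element of infinite order that is not conjugate to its inverse.*

**Theorem B.** *The constant $1/24$ is optimal. Some $g\in\pi_1B$ has $\mathrm{scl}_{(B,\partial B)}(g)=1/24$ if and only if $B=\mathbb{RP}^2(2,3)$, or $B=S^2(2,3,n)$ with $n\ge 9$ odd.*

**Theorem C.** *Suppose that $\partial B\neq\emptyset$, or that $B$ is closed, orientable and not of the form $S^2(p,q,r)$. Then $\mathrm{scl}_{(B,\partial B)}(g)\notin(0,1/12)$ for all $g\in\pi_1B$. The constant is optimal in both classes.*

The method also covers orbifolds with mirrors, which are not treated in [CH].

**Theorem D.** *In every discrete subgroup of $\mathrm{Isom}(\mathbb H^2)$, the scl of an integral chain relative to the parabolic elements is $0$ or at least $1/48$. There is a cocompact such group, containing reflections, with an element $g$ satisfying $0<\mathrm{scl}(g)\le 3/80<1/24$.*

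We do not determine the optimal constant in Theorem D.

The use of pleated surfaces to bound scl is due to Calegari [C1] and is also the approach of [CH] for $S^2(p,q,r)$. We replace their thick–thin estimate by a weighted form of the cut-locus packing argument behind Bavard's sharp collar inequality [Ba]. The main observation is that the separation of axes needed to obtain $1/24$ is exactly what Jørgensen's inequality provides.

## 2. Axes in discrete groups

We view $\mathrm{Isom}(\mathbb H^2)=\mathrm{PGL}_2\mathbb R$ inside $\mathrm{PSL}_2\mathbb C$ and use matrices of determinant one. Call an isometry *axial* if it is a hyperbolic translation or a glide reflection. If its translation length is $\ell$, then $|\mathrm{tr}^2-4|$ equals $4\sinh^2(\ell/2)$ or $4\cosh^2(\ell/2)$ respectively.

In a discrete group $\Gamma$, distinct axes have no common endpoint, and no endpoint of an axis is a parabolic fixed point [Be, §5.1]. An axis is *reversible* if some element of $\Gamma$ swaps its endpoints. An axial element has a reversible axis if and only if it is conjugate to its inverse.

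For geodesics $P,Q$ with endpoints $p_1,p_2$ and $q_1,q_2$, put
$$\kappa(P,Q)=\frac{\min\{|p_1-q_1||p_2-q_2|,\ |p_1-q_2||p_2-q_1|\}}{|p_1-p_2||q_1-q_2|}.$$
This is an isometry invariant. It equals $\sinh^2(\delta/2)$ if $P,Q$ are at distance $\delta>0$, and $\sin^2(\alpha/2)$ if they cross at angle $\alpha\le\pi/2$. If $P=(0,\infty)$ and $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, then
$$\kappa(P,hP)=\min\{|bc|,|ad|\}.\tag{1}$$

We use four standard formulas for $|\mathrm{tr}(fs)|$, each obtained by one matrix multiplication.

| | $f$ | $s$ | $\lvert\mathrm{tr}(fs)\rvert$ |
|---|---|---|---|
| T1 | translation of length $L$ | half-turn at distance $w$ from the axis | $2\sinh\frac L2\sinh w$ |
| T2 | glide reflection of length $L$ | reflection in a line crossing the axis at angle $\varphi\le\frac\pi2$ | $2\cosh\frac L2\cos\varphi$ |
| T3 | rotation by $\theta$ | half-turn at distance $D$ from the centre | $2\sin\frac\theta2\cosh D$ |
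| T4 | rotation by $\theta$ | reflection in a line at distance $D$ from the centre | $2\sin\frac\theta2\sinh D$ |

Jørgensen's inequality [J] states that if $X,Y$ generate a non-elementary discrete group, then
$$|\mathrm{tr}^2X-4|+|\mathrm{tr}[X,Y]-2|\ge1.$$

**Lemma 1.** *Let $g,g'$ be axial isometries with the same translation length $\ell$ and distinct axes $A,A'$, generating a discrete group $H$. Assume that either*

1. *both preserve orientation, or*
2. *both are glide reflections and $H$ contains no reflection.*

*Then $\kappa=\kappa(A,A')$ satisfies $4\kappa\sinh^2\ell\ge1$. If equality holds in case 2, then $H$ has covolume at most $\pi/3$.*

*Proof in case 1.* Take $g$ diagonal and write $A'=hA$ with $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2\mathbb R$. Precomposing $h$ with a half-turn that reverses $A$ replaces $bc$ by $-1-bc$. So we may assume $bc\ge-1/2$, and then $\kappa=|bc|$. After inverting $g'$ if necessary, $g'=hg^{-1}h^{-1}$.

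Put $x=\mathrm{tr}\,g=2\cosh(\ell/2)$ and $z=\mathrm{tr}(gg')$. Then
$$z=2-(x^2-4)bc,\qquad\text{so}\qquad 4\kappa\sinh^2\ell=x^2|z-2|.\tag{2}$$
If $z<-2$ we are done, so assume $z+2\ge0$. We also have $x^2-z-2=(x^2-4)(1+bc)>0$. The commutator trace identity gives
$$\mathrm{tr}[gg',g]-2=2x^2+z^2-x^2z-4=(2-z)(x^2-z-2).$$
Jørgensen's inequality for the pair $(gg',g)$ therefore reads
$$1\le |z-2|(z+2)+|z-2|(x^2-z-2)=x^2|z-2|.\tag{3}$$

*Proof in case 2.* The quotient $\mathbb H^2/H$ is non-orientable and has no mirrors. If its area is finite, it equals $2\pi\big(k-2+\sum(1-1/o_i)\big)$ with $k\ge1$ and $2\le o_i\le\infty$. The least positive value is $\pi/3$, attained only by $\mathbb{RP}^2(2,3)$.

If an involution $s$ swaps $A$ and $A'$, then $sgs=g'^{\pm1}$. Hence $H'=\langle g,s\rangle$ contains $H$ with index at most two. Thus $H'$ is discrete and
$$\mathrm{covol}(H')\ge\pi/6.\tag{4}$$
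Assume $4\kappa\sinh^2\ell\le1$.

*Disjoint axes.* Let $s$ be the half-turn about the midpoint of the common perpendicular. By T1, $|\mathrm{tr}(sg^2)|=2\sqrt\kappa\sinh\ell\in(0,1]$. So $sg^2$ is a rotation about a point $o$ through an angle $\theta\in[2\pi/3,\pi)$.

Since $so=g^2o$, the centre of $s$ is the midpoint of $[o,g^2o]$. In particular $o\notin A$, so the triangle $\Delta=(o,go,g^2o)$ is nondegenerate. The map $g$ pairs two of its sides, and $s$ pairs the third with itself. In each case the neighbouring translate of $\Delta$ lies on the opposite side of the common edge. Hence the number $N$ of $h\in H'$ with $p\in h\Delta$ is the same for all generic $p\in\mathbb H^2$, and
$$\mathrm{area}(\Delta)=N\,\mathrm{covol}(H').$$

The triangles $\Delta,g^{-1}\Delta,g^{-2}\Delta$ are consecutive around $o$. They fill the sector from $[o,g^2o]$ to its image $[o,g^{-2}o]$ under $(sg^2)^{-1}$. So $\Delta$ has angle sum $\theta$ and area $\pi-\theta$.

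Write $\theta=2\pi j/n$ in lowest terms. The $n$ rotated copies of this sector wind $j$ times around $o$, so $N\ge j$. If $\theta>2\pi/3$, then $1/3<j/n<1/2$ forces $j\ge2$. This gives $\mathrm{covol}(H')<\pi/6$, contradicting (4).

Therefore $\theta=2\pi/3$, which means $4\kappa\sinh^2\ell=1$. Now $sg^2$ has order three and its square lies in $H$. So $s\in H$, and $H=H'$ has covolume at most $\pi/3$.

*Crossing axes.* Let $\alpha\le\pi/2$ be the angle. Let $s$ be the reflection in the bisector that meets both axes at angle $(\pi-\alpha)/2$, and put $r=gs$. By T2,
$$0<\mathrm{tr}^2r=4\kappa\cosh^2(\ell/2)\le 2+\kappa\sinh^2\ell<4.$$
So $r$ is a rotation about a point $o$ through an angle $\theta\in(0,\pi)$. Its order $n$ is even, since otherwise $r^2\in H$ would give $s\in H$. Thus $\mu=\pi/n\le\pi/4$ and $\sin\theta\ge\sin2\mu$.

Let $D$ be the distance from $o$ to the mirror of $s$. Applying T4 to $g=rs$ gives $\sinh(\ell/2)=\sin(\theta/2)\sinh D$. Hence
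$$\sinh D\sin2\mu\le\sinh D\sin\theta=\sqrt\kappa\sinh\ell\le\tfrac12.$$
It follows that
$$\cosh^2D\sin^2\mu-\sin^2\mu\le\frac1{16\cos^2\mu}<\sin\tfrac\pi{12}\sin(2\mu+\tfrac\pi{12})=\sin^2(\mu+\tfrac\pi{12})-\sin^2\mu.$$
For the strict inequality, note that $16\sin\frac\pi{12}\cos^2\mu\,\sin(2\mu+\frac\pi{12})$ is log-concave on $[0,\pi/4]$, with endpoint values $8-4\sqrt3>1$ and $2$.

So $\cosh D\sin\mu=\sin\eta$ for some $\eta\in(\mu,\mu+\pi/12)$. The images of the mirror under $\langle r\rangle$ therefore bound a compact regular $n$-gon with angles $\pi-2\eta$. This polygon is $r$-invariant and contains the points of each $H'$-orbit nearest to $o$. Hence $\mathrm{covol}(H')\le2(\eta-\mu)<\pi/6$, contradicting (4). ∎

**Lemma 2.** *Let $f$ be axial with axis $P$, let $Q$ be a geodesic, and put $\kappa=\kappa(P,Q)$. Then*
$$\kappa(Q,fQ)\le|\mathrm{tr}^2f-4|\,\kappa(1+\kappa).$$

*Proof.* Take $Q=(0,\infty)$ and $f=h\,\mathrm{diag}(\mu,\mu^{-1})\,h^{-1}$, with $h$ as in (1). The off-diagonal entries of $f$ are $-ab(\mu-\mu^{-1})$ and $cd(\mu-\mu^{-1})$. Since $ad-bc=1$, formula (1) gives $|abcd|\le\kappa(1+\kappa)$. Now apply (1) to $f$. ∎

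## 3. Labelled surfaces

Fix a discrete group $\Gamma<\mathrm{Isom}(\mathbb H^2)$, and write $\mathrm{scl}_{\rm par}$ for scl relative to its parabolic elements. Let $g_1,\dots,g_m\in\Gamma$ be axial, with non-reversible axes $A_1,\dots,A_m$ in distinct $\Gamma$-orbits. Let $\ell$ be the translation length of $g_1$, and let $c=\sum n_ig_i$ with $n_i\in\mathbb Q$.

Let $\mathcal O$ be the $\Gamma$-set consisting of the translates of the $A_i$ and the parabolic fixed points. Since the $A_i$ are non-reversible, we can orient the axes in $\mathcal O$ equivariantly.

A *labelled surface* is a compact oriented surface $S$ with a principal $\Gamma$-bundle, together with a section over $\partial S$ of the associated bundle with discrete fibre $\mathcal O$. For connected $S$, this is a homomorphism $\pi_1S\to\Gamma$ and an equivariant labelling of the boundary components of $\widetilde S$ by elements of $\mathcal O$.

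The holonomy of a boundary circle fixes its label. Let $\tau(S)$ be the sum, over circles with labels in $\Gamma A_1$, of the signed translation length of the holonomy along the label.

Call a connected labelled surface with $\chi<0$ *reduced* if the lifts of every essential properly embedded arc join boundary lines with different labels.

**Lemma 3.** *Suppose $K>0$ and $|\tau(S)|\le K|\chi(S)|$ for every reduced $S$. Then $\mathrm{scl}_{\rm par}(c)\ge|n_1|\ell/(2K)$.*

*Proof.* Let $\chi^-$ denote the total Euler characteristic of the components with $\chi<0$. We show by induction on $-\chi^-$ that $|\tau(S)|\le-K\chi^-(S)$ for all labelled surfaces. We may assume $S$ is connected.

Closed surfaces and discs have $\tau=0$. So do annuli: an axial holonomy fixes at most one element of $\mathcal O$, so the two labels agree and their contributions cancel.

Suppose $\chi(S)<0$ and $S$ is not reduced. Then the section extends over some essential embedded arc $\beta$. Cutting along $\beta$ gives a labelled surface $S'$ with no disc components, so $-\chi^-(S')=-\chi(S)-1$. Signed translation along the labels in $\Gamma A_1$ defines a class in $H^1(\partial S\cup\beta;\mathbb R)$. The cycles $\partial S$ and $\partial S'$ are homologous in this graph, so $\tau(S')=\tau(S)$. This completes the induction.

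By continuity of scl on finite-dimensional spaces of null-homologous chains, it suffices to bound $\mathrm{scl}(c+p)$ for rational parabolic chains $p$. This number is the infimum of $-\chi^-(S)/2n$ over admissible surfaces $S$ of degree $n$ for $c+p$ [C2, §2.6]. Label each boundary circle of such a surface by the axis or fixed point of the corresponding term. Then $|\tau(S)|=n|n_1|\ell$, and the lemma follows. ∎

**Proposition 4.** *Let $S$ be reduced. There are $E\le3|\chi(S)|$ pairs of distinct axes $P_j,Q_j\in\mathcal O$, and numbers $\sigma_j,t_j>0$ and $\theta_j\in(0,\pi/2]$, such that*
$$\kappa(P_j,Q_j)\le\sigma_j^2,\qquad\sin\theta_j=\sigma_j\sinh t_j,$$
$$\sum_j\theta_j\le\frac\pi2|\chi(S)|,\qquad|\tau(S)|\le\sum_j2k_jt_j.$$
*Here $k_j\in\{0,1,2\}$ is the number of the axes $P_j,Q_j$ that lie in $\Gamma A_1$.*

*Proof.* We may assume $\tau(S)\ne0$.

*Step 1: pleating.* Choose an ideal triangulation of $\operatorname{int}S$, treating boundary circles as punctures. Send each vertex of the lifted triangulation to the positive endpoint of its label, or to the label itself if that is a parabolic point. Since $S$ is reduced, the vertices of each triangle go to three distinct points.

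Choose an equivariant map $f$ taking each triangle homeomorphically onto the corresponding ideal triangle of $\mathbb H^2$, and pull back the metric. Then $\operatorname{int}S$ is a union of ideal triangles, of total area $2\pi|\chi(S)|$, and $f$ is 1-Lipschitz.

Going once around a puncture shifts the horocycles by the translation length of its holonomy. By [T, §3.4], the metric completion $X$ is a hyperbolic surface with a cusp wherever this length is zero, and with a geodesic boundary circle of this length otherwise.

The map $f$ extends to $\widetilde X$. Each boundary circle of $X$ has length equal to the minimal displacement of its holonomy. Since $f$ is equivariant and 1-Lipschitz, it maps each boundary line of $\widetilde X$ isometrically onto its label.

*Step 2: comparison.* Let two boundary lines of $\widetilde X$ be at distance $d$, with labels $P,Q$. We claim that
$$\kappa(P,Q)\le\sinh^2(d/2).\tag{5}$$
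Parametrize the two lines by arc length from their common perpendicular, in the same direction. Let $a_t\in P$ and $b_t\in Q$ be the images of the points with parameter $t$. Write $[u,v]=\sinh(\operatorname{dist}(u,v)/2)$. The Saccheri quadrilateral formula and Step 1 give
$$[a_t,b_t]\le\sinh(d/2)\cosh t,\qquad[a_t,a_{-t}]=[b_t,b_{-t}]=\sinh|t|.$$
In the disc model, $[u,v]=|u-v|/\sqrt{(1-|u|^2)(1-|v|^2)}$. Therefore
$$\frac{|a_t-b_t||a_{-t}-b_{-t}|}{|a_t-a_{-t}||b_t-b_{-t}|}\le\sinh^2(d/2)\coth^2t.$$
Letting $t\to\infty$ proves (5).

*Step 3: the cut locus.* View $\widetilde X$ as a convex subset of $\mathbb H^2$. For a boundary line $L$, let $V(L)$ be the convex set of points of $\widetilde X$ for which $L$ is a nearest boundary line. Call $L\ne L'$ *neighbours* if $V(L)\cap V(L')$ has more than one point. This intersection is then an interval in the bisector of $L$ and $L'$, which we call an *edge*.

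For each orbit of edges, choose an interior point with exactly two nearest boundary lines, and drop the perpendiculars to them. A point strictly inside such a perpendicular has a unique nearest boundary point. So the resulting arcs project to disjoint embedded arcs in $S$. They are essential and pairwise non-isotopic, since they correspond to distinct orbits of pairs of distinct lines. Hence there are $E\le3|\chi(S)|$ orbits of edges. Since $S$ is reduced, neighbours have distinct labels.

For the $j$th orbit, let $P_j,Q_j$ be the labels of the two neighbours, let $d_j$ be the distance between the neighbours, and put $\sigma_j=\sinh(d_j/2)$. Then $\kappa(P_j,Q_j)\le\sigma_j^2$ by (5). By symmetry, the edge projects to intervals of the same length $2t_j$ on the two lines.

Since $X$ has finite area, almost every inward normal from a boundary line $L$ leaves $V(L)$. Only countably many points have three or more nearest boundary lines. Thus the $2E$ intervals partition $\partial X$ up to measure zero. The total length of the circles labelled in $\Gamma A_1$ is therefore $\sum2k_jt_j$, and this is at least $|\tau(S)|$.

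*Step 4: area.* Parametrize one of two neighbours by arc length $t$ from the common perpendicular. The bisector lies at height $r(t)$, where $\tanh r(t)=\tanh(d_j/2)\cosh t$. The area between an interval and the bisector is the integral of
$$\sinh r(t)=\frac{d}{dt}\arcsin(\sigma_j\sinh t).$$
This function is even and increasing in $|t|$. Its integral over an interval of length $2t_j$ is therefore at least $2\theta_j$, where $\theta_j=\arcsin(\sigma_j\sinh t_j)$. The $2E$ regions have disjoint interiors in $X$, so $4\sum\theta_j\le2\pi|\chi(S)|$. ∎

## 4. The lower bound

Keep the notation of Proposition 4. Given $\lambda>0$, put $s_j=k_jt_j/2$ and $y_j=\sinh s_j/\sinh\lambda$.

**Lemma 5.** *Suppose that for every reduced surface and every $j$ with $k_j>0$,*
$$\theta_j\ge\frac\pi6+\frac{y_j-1}{\sqrt3}.\tag{6}$$
*Then $\mathrm{scl}_{\rm par}(c)\ge|n_1|\ell/(24\lambda)$.*

*Proof.* Since $\pi/6<1/\sqrt3$, inequality (6) also holds when $s_j=0$. Add indices with $\theta_j=s_j=0$ until there are exactly $3|\chi(S)|$. Summing (6) and using $\sum\theta_j\le\frac\pi2|\chi(S)|$ shows that the mean of the $y_j$ is at most $1$. By convexity of $\sinh$, the mean of the $s_j$ is at most $\lambda$. Thus
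$$|\tau(S)|\le4\sum s_j\le12\lambda|\chi(S)|,$$
and Lemma 3 applies. ∎

The right side of (6) is the tangent line at $y=1$ to the convex function $\arcsin(y/2)$ on $[0,2]$. So (6) holds whenever $\sin\theta_j\ge y_j/2$. In particular,
$$\text{(6) holds if }\ k_j=2\ \text{ and }\ 4\kappa(P_j,Q_j)\sinh^2\lambda\ge1.\tag{7}$$
For a single element, all $k_j$ equal $2$, and we obtain the following.

**Corollary 6.** *Let $g\in\Gamma$ have a non-reversible axis $A$ and translation length $\ell$. If $4\kappa(A,\gamma A)\sinh^2\lambda\ge1$ whenever $\gamma A\ne A$, then $\mathrm{scl}_{\rm par}(g)\ge\ell/(24\lambda)$.*

By Lemma 1 we can take $\lambda=\ell$ when $\Gamma$ has no reflections. This already gives the gap $1/24$ for elements. For chains we must also treat $k_j=1$, using an elementary inequality.

**Lemma 7.** *Let $\sigma,\ell,s>0$ and $\theta\in(0,\pi/2]$ satisfy $\sin\theta=\sigma\sinh2s$ and*
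$$16\sigma^2(1+\sigma^2)\sinh^2\ell\cdot\min\{\cosh^2(\ell/2),\ \sinh^2\ell\}\ge1.\tag{8}$$
*Then $y=\sinh s/\sinh\ell$ satisfies $\theta\ge\pi/6+(y-1)/\sqrt3$.*

*Proof.* Put $u=4\sigma\sinh\ell$ and $v=u\cosh s$, so that $\sin\theta=vy/2$. If $v\ge1$, the tangent line bound applies. So assume $v<1$. Since $\theta\ge vy/2$, it suffices to prove
$$y\Big(\frac2{\sqrt3}-v\Big)\le\frac2{\sqrt3}-\frac\pi3=0.1075\ldots\tag{9}$$

As $u<1$, inequality (8) gives $1<(1+\sigma^2)\sinh^2\ell<\sinh^2\ell+1/16$. Hence $\sinh^2\ell>15/16$ and $\sigma^2<1/15$.

Put $C=\cosh^2(\ell/2)$. Since $\sinh^2\ell=4C(C-1)$, we have $C>7/6$. Inequality (8) also gives $u^{-2}\le16C/15$. With $w=16v^2/15<16/15$, we obtain
$$y^2=\frac{v^2/u^2-1}{\sinh^2\ell}\le\frac{wC-1}{4C(C-1)}=\frac w{4C}+\frac{w-1}{\sinh^2\ell}.$$
Note that $v=\frac{\sqrt{15}}4\sqrt w$ and $\frac2{\sqrt3}-\frac{\sqrt{15}}4<0.19$.

If $w\ge1$, then $y^2\le\frac8{35}+\frac{16}{225}<0.55^2$. The left side of (9) is then less than $0.55\cdot0.19=0.1045$.

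If $w<1$, write $w=1-\mu^2$ with $0<\mu<1$. By Cauchy–Schwarz,
$$4y^2\le\frac1C-\frac{\mu^2}{C-1}\le(1-\mu)^2.$$
Also $\frac2{\sqrt3}-v\le\frac15+(1-\sqrt w)\le\frac15+\frac{\mu^2}{2-\mu}$. Finally $\frac{\mu(1-\mu)}{2-\mu}\le\frac15$, because $5\mu^2-6\mu+2>0$. So the left side of (9) is at most $\frac12\big(\frac{1-\mu}5+\frac\mu5\big)=0.1$. ∎

**Theorem 8.** *In the setting of §3, assume that $g_1$ has the largest translation length among the $g_i$. Assume also that $\Gamma$ has no reflections, or that all $g_i$ preserve orientation. Then*
$$\mathrm{scl}_{\rm par}\Big(\sum n_ig_i\Big)\ge\frac{|n_1|}{24}.$$

*Proof.* We verify (6) with $\lambda=\ell$. If $k_j=2$, use Lemma 1 and (7).

Suppose $k_j=1$, say $P_j\in\Gamma A_1$. Let $f$ be a conjugate of $g_1$ or of $g_1^2$ with axis $P_j$. Then $Q_j$ and $fQ_j$ are distinct axes of conjugates of one $g_i$, whose translation length is at most $\ell$. By Lemmas 1 and 2,
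$$\frac1{4\sinh^2\ell}\le\kappa(Q_j,fQ_j)\le|\mathrm{tr}^2f-4|\,\sigma_j^2(1+\sigma_j^2).$$
For the two choices of $f$, the factor $|\mathrm{tr}^2f-4|$ is at most $4\cosh^2(\ell/2)$ and equal to $4\sinh^2\ell$ respectively. This proves (8). Since $t_j=2s_j$, Lemma 7 gives (6). ∎

**Proof of Theorem A and of the bound in Theorem D.** Let $c$ be an integral chain in a discrete group $\Gamma$. Terms of finite order and terms with reversible axes are equivalent to zero. Parabolic terms do not affect $\mathrm{scl}_{\rm par}$.

For each orbit of axes that remains, choose an axis and an element $g_i$ of least positive translation length along it. Any axial $g$ with this axis satisfies $g^2=g_i^{2k}$ for an integer $k$, so it is equivalent to $kg_i$. Thus, modulo parabolic terms, $c$ is equivalent to a sum $\sum n_ig_i$ as in §3, with nonzero integer coefficients.

If the sum is empty, then $\mathrm{scl}_{\rm par}(c)=0$. Otherwise Theorem 8 gives $\mathrm{scl}_{\rm par}(c)\ge1/24$ when $\Gamma$ has no reflections. In general, applying it to $\sum(n_i/2)g_i^2$ gives $1/48$.

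For Theorem A, give the interior of $B$ a complete hyperbolic structure of finite area. Then $\Gamma=\pi_1B$ has no reflections, and its nontrivial peripheral elements are exactly its parabolics. ∎

## 5. Sharpness and the equality cases

If $a^p=b^q=1$ in any group, with $p,q\ge2$, then [C2, Theorem 2.93] and monotonicity give
$$\mathrm{scl}(ab)\le\tfrac12\big(1-\tfrac1p-\tfrac1q\big).\tag{10}$$

**Proof of Theorem B.**

*The orbifold $\mathbb{RP}^2(2,3)$.* Its group is $\langle g,a,b\mid a^2=b^3=1,\ g^2=ab\rangle$. By (10), $\mathrm{scl}(g)\le1/24$. The element $g$ is a glide reflection. The homomorphism to $\mathbb Z/3$ with $g\mapsto1$, $a\mapsto0$, $b\mapsto2$ shows that $g$ is not conjugate to its inverse. So $\mathrm{scl}(g)=1/24$.

*The orbifolds $S^2(2,3,n)$ with $n=2k+1\ge9$.* The group $\langle a,b\mid a^2=b^3=(ab)^n=1\rangle$ preserves the tiling by regular $n$-gons with angles $2\pi/3$. The element $c=ab$ rotates a tile $\Pi$ by $2\pi/n$, and $a$ is the half-turn about the midpoint of a side $e$ of $\Pi$. The inradius $D_0$ and half side length $h$ satisfy
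$$2\cosh D_0\sin\frac\pi n=1,\qquad\cosh h=\frac2{\sqrt3}\cos\frac\pi n.$$

Put $g=c^{k+1}a$. Then $g^2=(c^{k+1}ac^{k+1})\,a$, and the first factor is conjugate to $ac^{n+1}=b$. By (10), $\mathrm{scl}(g)\le1/24$.

By T3, $|\mathrm{tr}\,g|=1/(2\sin\frac\pi{2n})>2\sqrt2$. So $g$ is hyperbolic, with $\sinh(\ell/2)>1$. It is the reflection in $e$ followed by the reflection of $\Pi$ that swaps $e$ and $e'=c^{k+1}e$. Its axis is therefore perpendicular to the lines containing $e$ and $e'$.

Let $w$ be the distance from the axis to the midpoint of $e$. Formula T1, applied to $ga=c^{k+1}$, gives $\sinh(\ell/2)\sinh w=\sin\frac\pi{2n}$. Hence
$$0<\sinh w<0.18<0.4<\sinh h.$$
So a fundamental segment of the axis runs through $\Pi$ from $e$ to $e'$ and contains no side midpoint. Since $n$ is odd, all half-turns in the group are centred at side midpoints. The axis is therefore non-reversible, and $\mathrm{scl}(g)=1/24$.

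*The converse.* Suppose $\mathrm{scl}_{(B,\partial B)}(g)=1/24$. Then $g$ has a non-reversible axis $A$. The translates of $A$ form a locally finite family, so the minimum of $\kappa(A,\gamma A)$ over $\gamma A\neq A$ is attained. By Corollary 6, equality must hold in Lemma 1 for $g$ and some conjugate $g'$.

If $g$ is a glide reflection, then $B$ is non-orientable of area at most $\pi/3$. So $B=\mathbb{RP}^2(2,3)$.

Otherwise equality holds in (3). Jørgensen and Kiikka [JK] proved that if a Fuchsian pair $(X,Y)$ gives equality in Jørgensen's inequality, then $X$ is elliptic or parabolic and $\langle X,Y\rangle$ is a $(2,3,n)$ triangle group with $7\le n\le\infty$. Here $0<|z-2|=x^{-2}<1/4$. So $z<2$, which by (2) means that the two axes are disjoint. Also $n<\infty$, since $z$ is not an integer.

The $(2,3,n)$ groups are maximal Fuchsian groups [Si], so $H=\langle g,g'\rangle$ is the whole orientation-preserving subgroup of $\pi_1B$. A fixed-point-free involution of the sphere cannot preserve a three-point set. Hence $B=S^2(2,3,n)$.

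The half-turn $s$ swapping the two axes normalizes $H$, so it lies in $H$ by maximality. By T1, $r=gs$ has $|\mathrm{tr}\,r|=1/x\in(0,1/2)$. So $r$ rotates about the centre of a tile, through an angle $\theta\in(0,\pi)$ that is a multiple of $2\pi/n$. The distance $D$ from that centre to the centre of $s$ is at least $D_0$. By T3,
$$1=|\mathrm{tr}\,r|\,|\mathrm{tr}(rs)|=2\cosh D\sin\theta\ge\frac{\sin\theta}{\sin(\pi/n)}.$$
This forces $n=2k+1$, $\theta=\pi-\pi/n$ and $D=D_0$. So $g$ is conjugate to $(c^ka)^{\pm1}$.

If $n=7$, then $c^3a=(ab)^3a$ is conjugate to $(b^{-1}ab)a$. This is a product of two involutions and has scl zero. Hence $n\ge9$. ∎

**The example in Theorem D.** Let $c$ rotate a regular right-angled pentagon by $2\pi/5$, and let $m$ be the reflection in one side. The group $\Gamma=\langle m,c\rangle$ is the semidirect product of the pentagon's reflection group with $\mathbb Z/5$.

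The orientation-reversing element $g=mc$ maps to a generator of $\mathbb Z/5$. So it is a glide reflection not conjugate to its inverse, and $\mathrm{scl}(g)>0$ by Theorem 8 applied to $g^2$.

The element $a=mcmc^{-1}$ has order two, and $g^2=ac^2$. Thus $g^4=a\,(c^2ac^2)$. The second factor is conjugate to $c^{-1}a=(ac)^{-1}=(mcm)^{-1}$, which has order five. By (10), $\mathrm{scl}(g)\le\frac14\cdot\frac3{20}=\frac3{80}$. ∎

## 6. Proof of Theorem C

We may assume that $g\in\Gamma=\pi_1B$ has a non-reversible axis $A$, since otherwise its relative scl is zero.

*The closed case.* We combine automorphism invariance with an asymptotic bound of the kind found by Calegari [C1, Theorem D]. The traces of the cocompact Fuchsian group $\Gamma$ form a closed discrete set. So there is $\varepsilon>0$ such that every trace $z\ne2$ has $|z-2|\ge\varepsilon$. By (2), any two distinct axes of elements of translation length $L$ satisfy $4\kappa\sinh^2(L/2)\ge\varepsilon$. By Corollary 6, an element of length $L$ with non-reversible axis has scl at least
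$$\frac{L}{24\operatorname{arcsinh}\big(\varepsilon^{-1/2}\sinh(L/2)\big)},$$
which tends to $1/12$ as $L\to\infty$.

The complement of the cone points in $B$ admits a pseudo-Anosov homeomorphism fixing each puncture [FM]. It induces an automorphism $\phi$ of $\Gamma$. Some power lifts to a pseudo-Anosov map of a closed surface covering $B$, and such a map has no periodic nontrivial free homotopy class. Thus the elements $\phi^j(g)$ are pairwise non-conjugate, and their lengths tend to infinity. None is conjugate to its inverse, and all have the same scl. So $\mathrm{scl}(g)\ge1/12$.

*The case with boundary.* We use an overlap bound in a tree, in the spirit of [CFL]. Finitely many disjoint proper arcs cut $B$ into discs with at most one cone point each. The dual tree has finite vertex stabilizers, so $g$ acts hyperbolically on it. Keep one orbit of edges crossed by the axis of $g$ and collapse the rest.

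In the resulting tree $T$, edge stabilizers are trivial and $g$ has translation length $p\ge1$. Each generator of a peripheral subgroup has translation length at most $2$, because the remaining arc has two ends.

Let $S$ be a reduced labelled surface for the chain $g$. Choose an equivariant map $\widetilde S\to T$ transverse to the midpoints of edges. On each boundary line, take it to be constant at a vertex if the holonomy fixes one, and monotone onto the tree axis of the holonomy otherwise.

The preimage of the midpoints descends to a 1-manifold in $S$. By monotonicity its arcs are essential, so they fall into at most $3|\chi(S)|$ isotopy classes. They have at least $p|\tau(S)|/\ell$ endpoints on circles labelled in $\Gamma A$.

A class of $N$ arcs gives two boundary lines with distinct labels whose tree axes share a path of at least $N$ edges. Suppose one label is the axis of a conjugate $g'$ of $g$.

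- If the other label is the axis of a conjugate $g''$, then $N\le p$. Otherwise $g''$ and $g'^{\pm1}$ would agree on an edge, hence be equal, and the labels would coincide.
- If the other label is a parabolic point, then $N\le2p$. Indeed, let $b$ generate its stabilizer, with translation length $q\in\{1,2\}$, and suppose $N>2p$. Replace $g'$ and $b$ by inverses so that they translate in the same direction. If $q\le p$, then $g'b$ and $bg'$ agree on an edge, so $g'$ and $b$ commute. If $p=1$ and $q=2$, then $g'^2=b$. Both are impossible, since $g'$ is axial and $b$ is parabolic.

So each class has at most $2p$ endpoints on circles labelled in $\Gamma A$. Hence $|\tau(S)|\le6\ell|\chi(S)|$, and Lemma 3 gives $\mathrm{scl}_{(B,\partial B)}(g)\ge1/12$.

*Optimality.* In $S^2(2,3,3,3)$, or in the disc with cone points of orders $2,3,3$, let $g=ab$ be a simple loop around the first two cone points. It has infinite order and is not peripheral. It maps nontrivially to $\mathbb Z/3$ under the homomorphism sending the second and third cone generators to $1$ and $-1$, and the others to $0$. So it is not conjugate to its inverse. The lower bound just proved and (10) give $\mathrm{scl}_{(B,\partial B)}(g)=1/12$. ∎

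## References

[Ba] C. Bavard, *Anneaux extrémaux dans les surfaces de Riemann*, Manuscripta Math. 117 (2005), 265–271.

[Be] A. F. Beardon, *The Geometry of Discrete Groups*, Springer, 1983.

[C1] D. Calegari, *Length and stable length*, Geom. Funct. Anal. 18 (2008), 50–76.

[C2] D. Calegari, *scl*, MSJ Memoirs 20, 2009.

[CF] D. Calegari and K. Fujiwara, *Stable commutator length in word-hyperbolic groups*, Groups Geom. Dyn. 4 (2010), 59–90.

[CFL] M. Clay, M. Forester and J. Louwsma, *Stable commutator length in Baumslag–Solitar groups and quasimorphisms for tree actions*, Trans. Amer. Math. Soc. 368 (2016), 4751–4785.

[CH] L. Chen and N. Heuer, *Uniform spectral gap of scl in 2-orbifolds*, arXiv:2604.21059.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012, Chapters 13–14.

[J] T. Jørgensen, *On discrete groups of Möbius transformations*, Amer. J. Math. 98 (1976), 739–749.

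[JK] T. Jørgensen and M. Kiikka, *Some extreme discrete groups*, Ann. Acad. Sci. Fenn. Ser. A I Math. 1 (1975), 245–248.

[Si] D. Singerman, *Finitely maximal Fuchsian groups*, J. London Math. Soc. (2) 6 (1972), 29–38.

[St] J. Strietelmeier, *Form of words in free products with scl 1/12*, arXiv:2611.29812.

[T] W. P. Thurston, *Three-Dimensional Geometry and Topology*, Vol. 1, Princeton University Press, 1997.
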